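\documentclass[10pt]{amsart}
\usepackage{amsthm, amsmath, amssymb}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{defn}[equation]{Definition}
\newtheorem{lem}[equation]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\g}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\numberwithin{equation}{section}

\begin{document}

\title[Progressions in the Piatetski--Shapiro primes]{The threshold for the theorems of Roth and Green--Tao in the Piatetski--Shapiro primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\PP_c$ be the set of primes of the form $\fl{n^c}$. We show that for every $1<c<2$ and every $k\ge3$, a subset of $\PP_c\cap[1,N]$ without $k$--term arithmetic progressions has $o(N^{1/c}/\log N)$ elements. For every $c>2$, in contrast, the whole set $\PP_c\cap[1,N]$ contains only $o(N^{1/c}/\log N)$ three--term progressions. Consequently, subsets of $\PP_c$ of positive relative upper density contain progressions of every length for all $1<c<243/205$ and for almost all $1<c<2$, while Roth's theorem in $\PP_c$ is false for almost all $c>2$. The upper bound for $c<2$ is proved for a general class of sequences $\fl{h(n)}$.
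\end{abstract}

\maketitle

\section{Introduction and statement of results}

For $A\subseteq S\subseteq\N$, the relative upper density of $A$ in $S$ is $\limsup_{N\to\infty}|A\cap[1,N]|/|S\cap[1,N]|$. Relative lower density and relative density are defined with $\liminf$ and $\lim$. A $k$--term progression is a set $\{a,a+d,\ldots,a+(k-1)d\}$ with $d\ne0$, and a set containing none is called $k$--progression--free. We write $r_k(N)$ for the largest density of such a set in $\{1,\ldots,\fl N\}$. Roth \cite{Rot} for $k=3$, and Szemer\'edi \cite{Sz} for all $k$, proved that $r_k(N)\to0$. The corresponding statements for subsets of positive relative upper density in the set $\PP$ of primes are due to Green \cite{G} and to Green and Tao \cite{GT}.

We study the same question in the much thinner set of Piatetski--Shapiro primes. For $c>1$ put $\g=1/c$ and
$$\mathbf N_c=\{\fl{n^c}: n\in\N\},\qquad \PP_c=\PP\cap\mathbf N_c,\qquad \pi_c(N)=|\PP_c\cap[1,N]|.$$
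It is conjectured that for every non--integer $c$
\begin{align}\label{pnt}
\pi_c(N)\sim\frac{N^{\g}}{\log N}\quad\mbox{as } N\to\infty.
\end{align}
Piatetski--Shapiro \cite{PS} proved this for $c<12/11$. Rivat and Wu \cite{RW} obtained, for $c<243/205$, the lower bound
\begin{align}\label{lower}
\liminf_{N\to\infty}\frac{\pi_c(N)\log N}{N^{\g}}>0.
\end{align}

Roth's theorem in $\PP_c$ was first proved by Mirek \cite{M}, for $c<72/71$. Sun, Du and Pan \cite{SDP} extended it to $c<243/205$. For longer progressions the known ranges shrink to the point $c=1$ as the length grows. Li and Pan \cite{LP} found $k$--term progressions in relatively dense subsets of $\PP_c$ when $1-\g<2^{-2^{k^24^k}}$, and they regarded a range independent of $k$ as out of reach. Recently Shao and Sun \cite{SS} showed that $\PP_c$ contains infinitely many $k$--term progressions when $1-\g<2^{-Ck}$, and they counted these progressions asymptotically for $c$ close to $1$.

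More is known when primality is not required. Saito and Yoshida \cite{SY} proved Szemer\'edi's theorem in $\mathbf N_c$ for all $1<c<2$. Beyond $2$ the behaviour depends on the arithmetic nature of $c$. The set $\mathbf N_c$ contains infinitely many three--term progressions for uncountably many $c>2$, by Matsusaka and Saito \cite{MS}, but only finitely many for almost all $c>10$, by Saito \cite{S}. The exponent $2$ also appears as a threshold in the metric results of Glasscock \cite{Gl} on the equation $y=ax+b$.

Our aim is to remove the dependence on $k$, and to locate the exponent at which the theorem stops being true.

\begin{thm}\label{PSthm}
There is a set $\mathcal E\subset[243/205,\infty)$ of Lebesgue measure zero, whose bounded subsets have Hausdorff dimension less than one, such that the following holds for every $c>1$ outside $\mathcal E$.
\begin{enumerate}
\item[(i)] If $c<2$, then every subset of $\PP_c$ of positive relative upper density contains $k$--term progressions for all $k$.
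\item[(ii)] If $c>2$, then $\PP_c$ is infinite and has a subset of relative density one with no three--term progression.
\end{enumerate}
More precisely, \textup{(i)} and \textup{(ii)} hold for every non--integer $c$ satisfying \eqref{lower}.
\end{thm}

Only the case $k=3$, $c<243/205$, and the ranges of \cite{LP} and \cite{SS} quoted above, were known in (i). We do not prove \eqref{lower} for any new individual exponent, so for a given $c\ge243/205$ the theorem remains conditional. Some information of this kind is unavoidable. Indeed, if $c<2$ and $\PP_c$ were finite, then the single prime $\fl{2^c}$ would be a counterexample to (i). Any extension of the range in \eqref{lower} carries over to (i) at once. (The range $c<6/5$ was announced in a version of \cite{GGL}; we do not use it.)

Theorem \ref{PSthm} will be deduced from two estimates, which hold without any hypothesis for every $c<2$ and every non--integer $c>2$ respectively. As in \cite{M}, the first one concerns more general sequences.

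We write $X\lesssim Y$ or $X=O(Y)$ if $|X|\le CY$, and $X\simeq Y$ if $X\lesssim Y\lesssim X$. Unless we say otherwise, $C$ may depend on $c$, $h$ and $k$. Further, $e(x)=e^{2\pi ix}$, $\|x\|$ is the distance from $x$ to $\Z$, $\phi$ is Euler's function, and $\E$ denotes an average over a finite set.

\begin{defn}
For $c\in[1,2)$ let $\mathcal G_c$ be the family of $\mathcal C^2$ functions $h:[x_0,\infty)\to[1,\infty)$ such that $h'\ge1$ and $h''(x)=x^{c-2+o(1)}$ as $x\to\infty$. For $h\in\mathcal G_c$ let $\vp$ be the inverse of $h$, let $\PP_h$ be the set of primes of the form $\fl{h(n)}$, and let $\pi_h(N)=|\PP_h\cap[1,N]|$.
\end{defn}

Every function in the family $\mathcal F_c$ of \cite{M} belongs to $\mathcal G_c$ once $x_0$ is enlarged; see \cite[Section 2]{M}. Examples are $x^c\log^Ax$ with $c>1$, and $x\log\log x$. The main result reads as follows.

\begin{thm}\label{mainthm}
Let $c\in[1,2)$, $h\in\mathcal G_c$ and $k\ge3$. Let $R_{k,h}(N)$ be the largest cardinality of a $k$--progression--free subset of $\PP_h\cap[1,N]$. Then
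\begin{align}\label{main1}
R_{k,h}(N)=o\left(\frac{\vp(N)}{\log N}\right).
\end{align}
Moreover, for large $N$,
\begin{align}\label{main2}
\tfrac12\,\pi_h(N)\,r_k(N)\le R_{k,h}(N)\lesssim\vp(N)\,r_k\big(N^{(2-c)/50}\big).
\end{align}
\end{thm}

Leitmann \cite{L} proved that $\pi_h(N)\sim\vp(N)/\log N$ for $h\in\mathcal F_c$ and $c<12/11$. Hence the main theorem of \cite{M} holds for the whole family $\mathcal F_c$ with $12/11$ in place of $72/71$, and for progressions of every length.

The bounds \eqref{main2} reduce the quantitative problem to the one in the integers, up to the factor $\vp(N)/\pi_h(N)$ and a fixed power of $N$ in the argument of $r_k$. For example, the theorem of Kelley and Meka \cite{KM}, as refined in \cite{BS}, gives $R_{3,h}(N)\lesssim\vp(N)\exp(-\kappa(\log N)^{1/9})$ for some $\kappa>0$. The quasipolynomial bounds for all $k$ announced in \cite{O} can be inserted in the same way, and would give a much stronger form of \eqref{main1}. Our proof of \eqref{main1} is independent of these works.

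In the opposite direction we have the following.

\begin{thm}\label{sharpthm}
Let $c>2$ be a non--integer. Then the number of three--term progressions in $\PP_c\cap[1,N]$ is
$$O\left(\frac{N^{\g}(\log\log N)^2}{\log^2N}\right).$$
Moreover, $\mathbf N_c$ has a subset of positive relative lower density with no three--term progression.
\end{thm}

For integer $c\ge2$ the set $\PP_c$ is empty. The last assertion of Theorem \ref{sharpthm} shows that the theorem of Saito and Yoshida does not extend to any non--integer $c>2$.

To pass to relative densities we need a metric prime number theorem.

\begin{thm}\label{metricthm}
For every $C>1$, the set of $c\in(1,C)$ for which \eqref{pnt} fails has Hausdorff dimension less than one.
\end{thm}

Results of this kind go back to Leitmann and Wolke \cite{LW}, who proved \eqref{pnt} for almost all $c<2$, and to Deshouillers \cite{D}, who showed that $\PP_c$ is infinite for almost all $c>1$; see also \cite{Ha}. We include a short proof of the form that we need.

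Let us describe the methods. In \cite{LP} and \cite{SS} one constructs a pseudorandom majorant for $\PP_c$ inside $[1,N]$, and this forces $c$ to approach $1$. We use instead the local linearity of $h$, which also underlies \cite{SY}. Almost all terms $\fl{h(n)}$ with $n\simeq x$ can be covered efficiently by progressions whose length is a power of $x$. Inside each of them the usual majorant of Green and Tao works, however large the common difference may be.

Theorem \ref{sharpthm} rests on the following description of the progressions in $\mathbf N_c$.

\begin{lem}\label{ratiolem}
Let $c>2$. There exist $\eta\in(0,1)$ and a set $\cR$ of pairs $(b,q)$ of positive integers with $b<q$, such that
\begin{align}\label{ratio}
|\{(b,q)\in\cR: q\le Q\}|\lesssim Q^{1-\eta}\quad\mbox{for all } Q\ge1,
\end{align}
and with the following property. If $n_1<n_2<n_3$ and $\fl{n_1^c}+\fl{n_3^c}=2\fl{n_2^c}$, then $(n_2,n_3)=(tb,tq)$ for some $t\in\N$ and $(b,q)\in\cR$.
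\end{lem}

This is a statement about rational points with denominator about $Q$ which lie within $O(Q^{-c})$ of the curve $1+x^c=2y^c$. Curvature alone gives $O(Q)$ such points, as in the work of Huxley \cite{Hu}, and the parabola shows that it cannot give more. We gain a power of $Q$ because our curve is not a conic. The argument combines Huxley's use of the dual curve with auxiliary conics, as in the determinant method of Bombieri and Pila \cite{BP} and its approximate form due to Heath--Brown \cite{HB}. The way in which we enlarge the arc attached to a conic is modelled on the linearization technique of Dani and Margulis \cite{DM}.

Section \ref{sectcover} contains the covering lemma, and Section \ref{secttool} lists the results that we quote. Theorem \ref{mainthm} is proved in Section \ref{sectmain}. In Section \ref{sectsharp} we derive Theorem \ref{sharpthm} from Lemma \ref{ratiolem}, and in Section \ref{sectmetric} we prove Theorems \ref{metricthm} and \ref{PSthm}. The last two sections, which are independent of the others, deal with rational points near curves and with Lemma \ref{ratiolem}.

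\section{Basic properties of the sequence $\fl{h(n)}$}\label{sectcover}

Let $h\in\mathcal G_c$. By integration, $h'(x)\le x^{c-1+o(1)}$ and $h(x)\le x^{c+o(1)}$. Together with $h'\ge1$ this gives, for large $N$,
\begin{align}\label{phisize}
N^{1/2}\le\vp(N)\lesssim N,\qquad \vp(N+1)\le\vp(N)+1.
\end{align}
A progression with difference $q$ may contain more primes than an interval of the same length, by a factor $q/\phi(q)$. We therefore keep this ratio bounded in the next lemma.

\begin{lem}\label{coverlem}
Let $c\in[1,2)$ and $h\in\mathcal G_c$. Let $x$ be large and $L=\fl{x^{(2-c)/11}}$. There is a family of $O(x/L)$ progressions $\{m+jq:1\le j\le L\}$, with $m\in\Z$, $q\in\N$ and $q/\phi(q)\lesssim1$, whose union contains $\fl{h(n)}$ for all but $O(xL^{-1/2})$ integers $n\in(x,2x]$.
\end{lem}

\begin{proof}
Call a real number $\alpha$ bad if $\|r\alpha\|\le2L^{-3}$ for some integer $1\le r<L^2$. In each unit interval the bad numbers have measure at most $4/L$. The function $h'$ maps $[x,2x]$ onto an interval of length $x^{c-1+o(1)}$, and its derivative is $x^{c-2+o(1)}$. Hence the set of $y\in[x,2x]$ for which $h'(y)$ is bad has measure at most $x^{1+o(1)}/L$.

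Split $(x,2x]$ into half--open intervals of length $L^5$ and one shorter interval. Discard the shorter one, and all those on which $h'$ takes only bad values. This removes $O(xL^{-1/2})$ integers.

Let $I$ be a remaining interval, and choose $y\in I$ such that $\alpha=h'(y)$ is not bad. Let $q_1/r_1\le\alpha<q_2/r_2$ be consecutive Farey fractions of order $L^3$. Then $q_1,q_2\ge1$ and
$$q_2r_1-q_1r_2=1,\quad r_1+r_2>L^3,\quad |r_1\alpha-q_1|\le1/r_2,\quad |r_2\alpha-q_2|\le1/r_1.$$
If one of $r_1,r_2$ were less than $L^2$, the other would exceed $L^3/2$ and $\alpha$ would be bad. So $r_1,r_2\ge L^2$. Put $J=\lceil\log x\rceil$. Each of the pairs $(q,r)=(q_1+iq_2,r_1+ir_2)$ with $1\le i\le J$ satisfies
$$r\le L^4,\qquad |r\alpha-q|\le1/L,\qquad 1\le q\le x^2.$$
Since $q_1$ and $q_2$ are coprime, a prime $p\le J$ divides $q$ for at most $2J/p$ values of $i$. By averaging we can fix $i$ such that $\sum_{p\mid q,\,p\le J}1/p\le\sum_p2/p^2$. The number $q$ has $O(J)$ prime factors, so those exceeding $J$ contribute $O(1)$ to $\sum_{p\mid q}1/p$. Thus $q/\phi(q)\lesssim1$.

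Since $r\le L^4$, the integers of $I$ split into $O(L^4)$ progressions with difference $r$ and at most $L$ terms. By Taylor's formula,
$$|h(n)-h(y)-\alpha(n-y)|\le L^{10}x^{c-2+o(1)}\le1/2\quad\mbox{for } n\in I.$$
Hence $|h(n_0+jr)-h(n_0)-jq|\le2$ along any of these progressions, where $n_0$ is its first term. The corresponding values $\fl{h(n)}$ therefore lie in five progressions with difference $q$ and $L$ terms. There are at most $x/L^5$ intervals $I$, and the lemma follows.
\end{proof}

\section{Necessary tools}\label{secttool}

\subsection{Exponential sums}
We use van der Corput's derivative tests; see \cite[Theorems 5.9 and 5.13]{T}.

\begin{lem}\label{vdc}
Let $j\ge2$ and $T\ge1$. Let $F$ be a real $\mathcal C^j$ function with $|F^{(j)}|\simeq\la$ on an interval $I$ of length at most $T$. Then
$$\sum_{n\in I}e(F(n))\lesssim_j T\la^{1/(2^j-2)}+T^{1-2^{2-j}}\la^{-1/(2^j-2)}.$$
\end{lem}

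\begin{lem}\label{explem}
Let $\Phi(t)=\log\log t$, or $\Phi(t)=t^c$ with a non--integer $c>1$. For every $B\ge1$ there is $\delta\in(0,1/2]$ such that, for large $T$, all intervals $I\subseteq(T,2T]$ and all $|\xi|\le T^B$,
$$\sum_{n\in I}e(\xi\Phi(n))-\int_Ie(\xi\Phi(t))\,dt\lesssim_{B} T^{1-\delta}.$$
In the second case we also have, for $0<|\xi|\le T^B$,
\begin{align}\label{expsum}
\sum_{n\in I}e(\xi n^c)\lesssim_B T^{1-\delta}+T^{1-c}|\xi|^{-1}.
\end{align}
\end{lem}

\begin{proof}
Put $V=|\xi|/\log T$ in the first case and $V=|\xi|T^c$ in the second. Then $|\xi\Phi^{(j)}|\simeq_jVT^{-j}$ on $I$ for every $j\ge1$. Since $\Phi'$ is monotone, the integral is $O(T/V)$, so \eqref{expsum} follows from the first assertion.

If $V\le T^{3/4}$, then the sum and the integral differ by $O(1+V)$, by Euler's summation formula. Otherwise choose $j\ge2$ with $T^{-5/4}<VT^{-j}\le T^{-1/4}$. This $j$ is bounded in terms of $B$ and $\Phi$. Both terms in Lemma \ref{vdc} then save a fixed power of $T$, and the integral is $O(T^{1/4})$.
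\end{proof}

\begin{lem}[Erd\H{o}s--Tur\'an--Koksma, {\cite[Theorem 1.21]{DT}}]\label{etk}
Let $d\in\{1,2\}$, $z_1,\ldots,z_n\in\R^d$ and $H\ge2$. For any box $\mathcal B\subseteq[0,1)^d$, the number of $i$ with $z_i\in\mathcal B+\Z^d$ is
$$n|\mathcal B|+O\bigg(\frac nH+(\log H)^d\max_{\substack{m\in\Z^d\\0<|m|_\infty\le H}}\Big|\sum_{i\le n}e(m\cdot z_i)\Big|\bigg).$$
\end{lem}

\subsection{An upper bound sieve}
The following is a special case of Selberg's sieve \cite[Theorem 4.1]{HR}.

\begin{lem}\label{sieve}
Let $(m_i)$ be a finite sequence of integers, $\mathcal P$ a set of primes and $D\ge4$. Let $g$ be multiplicative, with $0\le g(\ell)\le\min\{2/\ell,3/4\}$ for $\ell\in\mathcal P$. Suppose that
$$\big||\{i:d\mid m_i\}|-g(d)X\big|\le Y$$
for all squarefree $d\le D$ composed of primes from $\mathcal P$. Then the number of $i$ such that $m_i$ has no prime factor $\ell\in\mathcal P$ with $\ell<D^{1/2}$ is
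$$\lesssim X\prod_{\ell\in\mathcal P,\ \ell<D^{1/2}}(1-g(\ell))+D^2Y.$$
\end{lem}

\subsection{The transference principle}
Fix $k\ge3$, let $M\to\infty$ through primes, and write $\Z_M=\Z/M\Z$. Let $\Psi_k$ be the family of the $k2^{k-1}$ linear forms
$$\sum_{i\ne j}(j-i)x_i^{(\omega_i)},\qquad 1\le j\le k,\quad\omega\in\{0,1\}^{\{1,\ldots,k\}\setminus\{j\}},$$
in the $2k$ variables $x_i^{(0)},x_i^{(1)}$, $1\le i\le k$. Different forms involve different sets of variables, so no two are proportional.

\begin{thm}[Conlon--Fox--Zhao \cite{CFZ}; see also {\cite[Theorem 4.3]{CFZ2}}]\label{cfz}
Suppose that $\nu:\Z_M\to[0,\infty)$ satisfies
\begin{align}\label{lfc}
\E_{\mathbf x\in\Z_M^{2k}}\prod_{\psi\in\Psi}\nu(\psi(\mathbf x))=1+o(1)\quad\mbox{for every } \Psi\subseteq\Psi_k.
\end{align}
For every $\delta>0$ there is $\kappa(k,\delta)>0$ such that, if $0\le f\le\nu$ and $\E f\ge\delta$, then
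$$\E_{x,d\in\Z_M}f(x)f(x+d)\cdots f(x+(k-1)d)\ge\kappa(k,\delta)-o(1).$$
\end{thm}

Let $w=w(M)$ tend to infinity sufficiently slowly, so that in particular $W=\prod_{p\le w}p\le\log M$. Put $R=M^{1/(k2^{k+4})}$ and, for $n\in\Z$,
$$\nu_0(n)=\frac{\phi(W)}{W\log R}\bigg(\sum_{d\mid Wn+1,\ d\le R}\mu(d)\log\frac Rd\bigg)^2.$$

\begin{thm}[Goldston--Y{\i}ld{\i}r{\i}m, Green--Tao {\cite[Proposition 9.5]{GT}}]\label{gy}
Let $\psi_1,\ldots,\psi_m$ be fixed nonzero linear forms with integer coefficients, no two of them proportional. Then
$$\E_{\mathbf x\in\mathcal B}\prod_{i=1}^m\nu_0(\psi_i(\mathbf x)+b_i)=1+o(1),$$
uniformly in $b_1,\ldots,b_m\in\Z$ and in boxes $\mathcal B$ of integer points with all sides of length at least $R^{10m}$.
\end{thm}

\section{Progressions in sifted sets and the proof of Theorem \ref{mainthm}}\label{sectmain}

It is well known that the argument of Green and Tao applies to sets of almost primes; see for instance Pintz \cite{P}. We need a version which is uniform in the sifted residue classes.

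\begin{lem}\label{siftlem}
Let $k\ge3$ and $\e>0$, and let $L$ be large in terms of $k$ and $\e$. Suppose that $B\subseteq\{1,\ldots,L\}$ misses a residue class modulo each prime $p\le L^{1/2}$, and that $|B|\ge\e L/\log L$. Then $B$ contains a $k$--term progression.
\end{lem}

\begin{proof}
Suppose that there is a sequence of counterexamples with $L\to\infty$. Choose a prime $M\in[L^{1/2},2L^{1/2}]$, and let $w,W,R,\nu_0$ be as above. The set $B$ meets at most $\phi(W)$ classes modulo $W$, and it is covered by $O(L/(WM))$ intervals of length $W\fl{M/2}$. Hence there is $b\in\Z$ such that
$$B'=\{1\le n\le M/2: Wn+b\in B\}\quad\mbox{satisfies}\quad |B'|\gtrsim\frac{\e WM}{\phi(W)\log L}.$$
For each prime $w<p\le R$, the set $B'$ misses some class $n_p$ modulo $p$. By the Chinese remainder theorem there is $n_0$ with $p\mid W(n_p+n_0)+1$ for all these $p$. Then for $n\in B'$ the number $W(n+n_0)+1$ has no prime factor up to $R$, and so
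\begin{align}\label{nuB}
\nu_0(n+n_0)=\phi(W)W^{-1}\log R\quad\mbox{for } n\in B'.
\end{align}

Define $\nu$ on $\Z_M$ by $\nu(n)=\nu_0(n+n_0)$ for $0\le n<M$. To verify \eqref{lfc}, split $\{0,\ldots,M-1\}^{2k}$ into boxes with sides $\simeq M^{1/2}$. Theorem \ref{gy} applies to them, since $R^{10|\Psi_k|}=M^{5/16}$. We have
$$\nu(\psi(\mathbf x))=\nu_0(\psi(\mathbf x)-l_\psi M+n_0),\qquad l_\psi=\fl{\psi(\mathbf x)/M},$$
and $l_\psi$ takes at most two values on each box. If all $l_\psi$ are constant on a box, then the average of $\prod_{\psi\in\Psi}\nu(\psi(\mathbf x))$ over it is $1+o(1)$. On any other box this average is $O(1)$, because each factor is at most a sum of two translates of $\nu_0$. On a box of the second kind some $\psi$ stays within $O(M^{1/2})$ of a multiple of $M$. Since each $\psi$ is uniformly distributed modulo $M$, such boxes contain a proportion $O(M^{-1/2})$ of all points. This proves \eqref{lfc}.

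By \eqref{nuB}, the function $f=\nu\mathbf 1_{B'}$ has $\E f\gtrsim\e$. In Theorem \ref{cfz} the terms with $d=0$ contribute at most $M^{-1}\log^kR=o(1)$. So $B'$ contains a progression modulo $M$ with $k$ terms and $d\ne0$. As $B'\subseteq[1,M/2]$, it is a progression in $\Z$, and we have a contradiction.
\end{proof}

\begin{lem}\label{aplem}
Let $m\in\Z$ and $q\in\N$, and let $A$ be a $k$--progression--free set of primes contained in $\{m+jq:1\le j\le L\}$. Then, as $L\to\infty$,
$$|A|=o\left(\frac q{\phi(q)}\cdot\frac L{\log L}\right)\quad\mbox{uniformly in $m$, $q$ and $A$}.$$
\end{lem}

\begin{proof}
Consider the set of those $j$ for which $m+jq\in A$ and $m+jq>L^{1/2}$. It misses a class modulo every prime $p\le L^{1/2}$ not dividing $q$. For each prime $p\mid q$ in turn, delete from it the least populated class modulo $p$. At least $(|A|-L^{1/2})\phi(q)/q$ elements remain. By Lemma \ref{siftlem} their number is $o(L/\log L)$.
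\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Let $A\subseteq\PP_h\cap[1,N]$ be $k$--progression--free. Its elements are of the form $\fl{h(n)}$ with $n\le\vp(N)+1$. Those with $n\le\vp(N)^{1/2}$ number at most $\vp(N)N^{-1/4}$, by \eqref{phisize}. We cover the other $n$ by the intervals $(x,2x]$ with $x=2^i\vp(N)^{1/2}\le\vp(N)+1$, $i\ge0$.

Put $L_0=N^{(2-c)/50}$. Since $x\ge N^{1/4}$, the length $L$ in Lemma \ref{coverlem} is at least $L_0$. By Lemma \ref{aplem}, each progression of Lemma \ref{coverlem} contains $o(L/\log N)$ elements of $A$. It also contains at most $Lr_k(L)\le2Lr_k(L_0)$ of them. Summing over the progressions and over $x$, we obtain
$$|A|\lesssim\vp(N)\min\{o(1/\log N),\,r_k(L_0)\}+\vp(N)L_0^{-1/2}.$$
This gives \eqref{main1}. It also gives the upper bound in \eqref{main2}, because the integers with no digit $2$ in base $3$ show that $r_k(L_0)\gtrsim L_0^{-1/2}$.

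For the lower bound take a $k$--progression--free set $B\subseteq\{1,\ldots,N\}$ with $Nr_k(N)$ elements. Each integer in $[1,N]$ lies in exactly $|B|$ of the $2N-1$ translates $B+t$, $|t|<N$. So one translate contains at least $\pi_h(N)r_k(N)/2$ elements of $\PP_h\cap[1,N]$.
\end{proof}

\section{Proof of Theorem \ref{sharpthm}}\label{sectsharp}

In this section $c>2$ is a non--integer, and we take Lemma \ref{ratiolem} for granted.

\subsection{Pairs of primes}
The equation $a^c+q^c=2b^c$ has solutions in distinct positive integers for some $c$. Thus a single pair in $\cR$ may give rise to many progressions in $\mathbf N_c$. We show that few of them consist of primes.

\begin{lem}\label{pairlem}
Let $T$ be large, $1\le\alpha\le T$ and $1<\theta\le3$. The number of integers $t\in(T,2T]$ for which $p=\fl{\alpha t^c}$ and $p'=\fl{\theta\alpha t^c}$ are distinct primes is $O(T(\log\log T)^2/\log^2T)$, uniformly in $\alpha$ and $\theta$.
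\end{lem}

\begin{proof}
Let $\delta$ be as in \eqref{expsum} with $B=2$. Put $H=T^{\delta/10}$, $D=H^{1/10}$ and $y_t=\alpha t^c$. Note that $p,p'>H$.

\smallskip
\noindent\textbf{Case 1.} Suppose that $\alpha T^c\|v\theta\|\ge H^3$ for all integers $1\le v\le H$. For $d\le D$ we apply Lemma \ref{etk} to the points $(y_t/d,\theta y_t/d)$. The frequencies that occur are $\xi=\alpha(m_1+m_2\theta)/d$, and they satisfy $H^2T^{-c}\le|\xi|\le T^2$. By \eqref{expsum} the exponential sums are $O(T/H^2)$. So $(p,p')$ lies in any given pair of classes modulo $d$ for $T/d^2+O(T/H)$ values of $t$.

We apply Lemma \ref{sieve} to the products $pp'$, with $\mathcal P=\PP$, $g(\ell)=(2\ell-1)/\ell^2$, $X=T$ and $Y\lesssim D^2T/H$. The resulting bound is $O(T/\log^2T)$.

\smallskip
\noindent\textbf{Case 2.} Otherwise $\theta=u/v+\beta$ with integers $1\le v\le H$, $1\le u\le4v$, and with $\alpha T^c|\beta|\le H^3$. Split $(T,2T]$ into $\lceil H^3\rceil$ intervals $I$ of equal length. On each of them $\beta y_t$ varies by $O(1)$. Write
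$$p=vm+r\quad(0\le r<v),\qquad p'=um+s.$$
Then $s=\beta y_t+ur/v+O(1)$. So for given $I$ and $r$ there are $O(1)$ possible values of $s$, all of size $O(H^3)$.

Fix $I$, $r$ and $s$, and put $z=vs-ur=vp'-up$. If $p$ and $p'$ are distinct primes, then $z\ne0$, because $p\nmid vp'$. We may therefore assume that $0<|2uvz|\le T$.

For $d\le D$ apply Lemma \ref{etk} to the points $y_t/(vd)$, $t\in I$, with $H^3$ in place of $H$. By \eqref{expsum} the exponential sums are $O(T/H^{10})$. Hence $\fl{y_t}$ lies in any given class modulo $vd$ for $|I|/(vd)+O(|I|/H^3)$ values of $t\in I$.

Now let $t$ run over those integers of $I$ for which $\fl{y_t}\equiv r\pmod v$, and put $m=(\fl{y_t}-r)/v$. We sift the numbers $(vm+r)(um+s)$ by the primes not dividing $2uvz$. Lemma \ref{sieve} applies with $g(\ell)=2/\ell$, $X=|I|/v$ and $Y\lesssim D|I|/H^3$. Since $n/\phi(n)\lesssim\log\log T$ for $n\le T$, it gives the bound
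$$O\left(\frac{|I|}v\cdot\frac{(\log\log T)^2}{\log^2T}+\frac{D^3|I|}{H^3}\right).$$
Summation over $s$, $r$ and $I$ finishes the proof.
\end{proof}

\subsection{Completing the proof}
Put $x=(N+1)^{\g}$ and $U=x^{1/(2c)}$. A progression $\fl{n_1^c}<\fl{n_2^c}<\fl{n_3^c}$ in $\PP_c\cap[1,N]$ is determined by $(n_2,n_3)$. By Lemma \ref{ratiolem} we have $(n_2,n_3)=(tb,tq)$ with $(b,q)\in\cR$ and $t\le x/q$. Moreover $(q/b)^c\le3$, since $n_3^c<2n_2^c+1$. From \eqref{ratio} we get
\begin{align}\label{tail}
\sum_{(b,q)\in\cR,\ q>V}\frac1q\lesssim V^{-\eta}\quad\mbox{for } V\ge1.
\end{align}
Thus the pairs with $q>U$ give $O(xU^{-\eta})$ progressions. The case $q\le U$, $t\le x^{1/2}$ gives $O(Ux^{1/2})=O(x^{3/4})$.

For each pair with $q\le U$, we cover the remaining $t$ by dyadic intervals $(T,2T]$ with $x^{1/2}\le T\le x/q$. Lemma \ref{pairlem} applies with $\alpha=b^c\le x^{1/2}$ and $\theta=(q/b)^c$. It shows that the pair gives $O(q^{-1}x(\log\log x)^2/\log^2x)$ further progressions. Summing by \eqref{tail} with $V=1$, we obtain the first assertion of the theorem.

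For the second, fix an integer $V$ for which the sum in \eqref{tail} is at most $1/2$. Let $B$ be the set of $n\equiv1\pmod{V!}$ such that $q\nmid n$ for all $(b,q)\in\cR$. A pair with $2\le q\le V$ excludes no element of this residue class. A pair with $V<q\le x$ excludes at most $x/(qV!)+1$ elements up to $x$. Hence
$$|B\cap[1,x]|\ge\frac x{2\,V!}-O(x^{1-\eta}).$$
By Lemma \ref{ratiolem}, the set $\{\fl{n^c}:n\in B\}$ contains no three--term progression. \qed

\section{Almost all exponents and the proof of Theorem \ref{PSthm}}\label{sectmetric}

\begin{proof}[Proof of Theorem \ref{metricthm}]
The point is that the counting function is a convolution in the variable $\log c$. Let $x$ be large. Put $F(u)=1$ if $\fl{\exp(e^u)}$ is a prime not exceeding $x^C$, and $F(u)=0$ otherwise. For $1<t\le x$ and $1<c<C$ we then have $F(\log c+\log\log t)=\mathbf 1_{\PP}(\fl{t^c})$. Define
$$D_x(u)=\sum_{\sqrt x<n\le x}F(u+\log\log n)-\int_{\sqrt x}^xF(u+\log\log t)\,dt.$$
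Its Fourier transform is $\widehat F(\xi)m(\xi)$, where
$$m(\xi)=\sum_{\sqrt x<n\le x}e(\xi\log\log n)-\int_{\sqrt x}^xe(\xi\log\log t)\,dt.$$
By Lemma \ref{explem} with $B=4C+2$ and a dyadic decomposition, $m(\xi)\lesssim x^{1-\delta}$ for $|\xi|\le x^{2C+1}$. Here $\delta$ and the implied constant depend only on $C$. For larger $\xi$ we use $m(\xi)\lesssim x$ and $|\widehat F(\xi)|\le x^C/|\xi|$. The latter holds because $F$ is the indicator of a union of at most $x^C$ intervals. Since $\|F\|_2^2\lesssim\log\log x$, Plancherel's theorem gives
\begin{align}\label{variance}
\int_\R|D_x(u)|^2du\lesssim x^{2-2\delta}\log\log x+x\lesssim x^{2-\delta}.
\end{align}

Partition $\R$ into intervals of length $x^{-C-2}$. Call one of them $x$--bad if $|D_x|\ge x/\log^2x$ at each of its points. By \eqref{variance} there are $O(x^{C+2-\delta}\log^4x)$ such intervals. Let $x_j=\exp(\sqrt j)$, and let $\mathcal U$ be the set of points which lie in an $x_j$--bad interval for infinitely many $j$. The series $\sum_jx_j^{-\e}$ converges for every $\e>0$, so $\mathcal U$ has Hausdorff dimension at most $1-\delta/(C+2)$.

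It remains to prove \eqref{pnt} for a non--integer $c\in(1,C)$ with $\log c\notin\mathcal U$. For every large $x=x_j$ there is $c'\in(1,C)$ with
$$|\log c'-\log c|\le x^{-C-2},\qquad |D_x(\log c')|<x/\log^2x.$$
For $1\le t\le x$ we have $|t^{c'}-t^c|\le1/x$. Hence $\fl{t^{c'}}=\fl{t^c}$ unless $\|t^c\|\le1/x$. The exceptional $t$ form a set of measure $O(1)$. By Lemma \ref{etk} and \eqref{expsum}, this set contains $O(x^{1-\delta'})$ integers, for some $\delta'>0$ depending on $c$. Therefore $D_x(\log c)\lesssim x/\log^2x$, that is,
$$\pi_c(x^c)=\sum_{p\le x^c}\big((p+1)^{\g}-p^{\g}\big)+O\left(\frac x{\log^2x}\right).$$
By the prime number theorem the sum is asymptotic to $x/(c\log x)$. So \eqref{pnt} holds along $N=x_j^c$. Since $x_{j+1}/x_j\to1$ and $\pi_c$ is monotone, it holds for all $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{PSthm}]
Let $\mathcal E$ be the set of $c>1$ for which \eqref{lower} fails. It contains the integers $c\ge2$, and it has the stated properties by \cite{RW} and Theorem \ref{metricthm}. Let $c\notin\mathcal E$.

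If $c<2$, then \eqref{main1} with $h(x)=x^c$ shows that every $k$--progression--free subset of $\PP_c$ has relative density zero. If $c>2$, delete from $\PP_c$ the largest term of each of its three--term progressions. By Theorem \ref{sharpthm} only $o(\pi_c(N))$ elements up to $N$ are deleted.
\end{proof}

\section{Estimates for rational points near curves}\label{sectrat}

Let $f$ be a function on an interval $I$, and let $Q\ge1$ and $\Delta>0$. We denote by $\cS(f,I,Q,\Delta)$ the set of points $(s,y)=(a/q,b/q)$, with $a,b,q\in\Z$, such that
$$\gcd(a,b,q)=1,\qquad Q\le q<2Q,\qquad s\in I,\qquad |y-f(s)|\le\Delta.$$
We say that $(s,y)$ lies over a set if $s$ belongs to that set.

\subsection{Points on lines}
We first show that almost all of these points are well spaced. The hypotheses below are chosen so that they are preserved when we pass to the dual curve.

\begin{lem}\label{linelem}
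Let $C\ge1$ and $\delta,\la>0$, and put $\la_-=\min\{1,\la\}$, $\la_+=\max\{1,\la\}$. Let $I$ be a compact interval and $f\in\mathcal C^2(I)$. Assume that
$$\la/C\le f''\le C\la,\qquad |I|\le C/\la_+,\qquad \Delta\le C\la_-Q^{-2-\delta}.$$
Then one can remove $O(Q^{1-\delta/2}\log2Q)$ points from $\cS=\cS(f,I,Q,\Delta)$ so that only $O(1)$ points remain over any interval of length $Q^{-1}\la_+^{-1/2}$. In particular $|\cS|\lesssim Q$. The implied constants depend only on $C$ and $\delta$.
\end{lem}

\begin{proof}
For bounded $Q$ we have $|\cS|\lesssim1$, so let $Q$ be large. Then $2\Delta<(2Q)^{-2}$, and distinct points of $\cS$ have distinct abscissae. Extend $f$ to a $\mathcal C^2$ function on $\R$ with the same bounds for $f''$.

Partition $\R$ into cells of length $\ell=(100CQ\la_+^{1/2})^{-1}$. The points of $\cS$ over one cell lie in a parallelogram of area at most $\ell(C\la\ell^2+2\Delta)<Q^{-3}/16$. Three non--collinear points of $\cS$ span a triangle of area at least $\frac12(2Q)^{-3}$. So the points over one cell are collinear. Call a cell rich if it carries at least three points. It suffices to show that the rich cells carry $O(Q^{1-\delta/2}\log2Q)$ points in total.

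Consider a rich cell, and let $n\ge1$ be the power of two for which it carries between $2n+1$ and $4n$ points. Write its line as $y=(a'x-b')/q'$, with $q'\ge1$ and $\gcd(a',b',q')=1$. For two points of $\cS$ on this line, the vector product of $(q_1,a_1,b_1)$ and $(q_2,a_2,b_2)$ is an integer multiple of $(b',-a',q')$. Thus $q'$ divides $q_1a_2-q_2a_1$, and the two abscissae differ by at least $q'/(2Q)^2$.

Put $g(x)=f(x)-(a'x-b')/q'$ and $\omega=nq'/(2Q)^2$. We have found $s_1<s_2<s_3$ in $I$, with gaps at least $\omega$, such that $|g(s_i)|\le\Delta$. Both consecutive chords of $g$ have slope at most $2\Delta/\omega$ in absolute value. Since $g''\ge\la/C$, it follows that
\begin{align}\label{chord}
|g'(s_2)|\le2\Delta/\omega,\qquad \la\omega^2\lesssim\Delta.
\end{align}
In particular
\begin{align}\label{nq}
nq'\lesssim Q^2(\Delta/\la)^{1/2}\lesssim Q^{1-\delta/2}.
\end{align}
If $\delta>2$ there are therefore no rich cells, and the lemma holds. Any $\delta>0$ exceeds $2$ after finitely many doublings. So we may assume, by induction, that the lemma is true with $2\delta$ in place of $\delta$, for all $C$ and $\la$.

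Let $f^*(z)=\sup_x(zx-f(x))$ be the Legendre transform. Then $f^*\in\mathcal C^2(\R)$ and $(f^*)''\simeq1/\la$. We have $b'/q'-f^*(a'/q')=\min_\R g$, and
$$g(s_2)-\frac{Cg'(s_2)^2}{2\la}\le\min_\R g\le g(s_2).$$
By \eqref{chord} and \eqref{nq}, and since $\la=\la_-\la_+$,
$$\Big|\frac{b'}{q'}-f^*\Big(\frac{a'}{q'}\Big)\Big|\lesssim\frac{\Delta^2}{\la\omega^2}\lesssim\frac{\Delta^2Q^4}{\la q'^2}\lesssim\la_+^{-1}(q')^{-2-2\delta}.$$
Also $|a'/q'-f'(s_2)|\le8\Delta Q^2\lesssim\la_-$, and the interval $f'(I)$ has length $O(\la_-)$. So $a'/q'$ lies in a fixed interval of length $O(\la_-)$.

Since $(1/\la)_-=1/\la_+$ and $(1/\la)_+=1/\la_-$, the induction hypothesis applies to the points $(a'/q',b'/q')$ and the function $f^*$. It shows that $O(Q')$ lines with $Q'\le q'<2Q'$ arise from rich cells. Each line arises from $O(1)$ cells, because the set $\{|g|\le\Delta\}$ consists of at most two intervals of length $O((\Delta/\la)^{1/2})=O(\ell)$. Summing over powers of two $n$ and $Q'$, we find that the number of points over rich cells is
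\[\lesssim\sum_{nQ'\lesssim Q^{1-\delta/2}}nQ'\lesssim Q^{1-\delta/2}\log2Q.\qedhere\]
\end{proof}

\subsection{Points on conics}
From now on $c>2$ and
\begin{align}\label{curve}
f(s)=\Big(\frac{1+s^c}2\Big)^{\g},\quad\mbox{so that}\quad f''(s)=2^{-\g}(c-1)s^{c-2}(1+s^c)^{\g-2}.
\end{align}

\begin{lem}\label{coniclem}
There is $\eta>0$, depending only on $c$, with the following property. If the points of a set $\cS\subseteq\cS(f,[0,1],Q,2Q^{-c})$ have abscissae at least $1/Q$ apart, then $|\cS|\lesssim Q^{1-\eta}$.
\end{lem}

\begin{proof}
Put $\delta=\min\{c-2,2/5\}$ and $K=Q^\eta$. In this proof $X\preceq Y$ means that $|X|\le CK^CY$ for some $C$ depending only on $c$, and not on $\eta$. We take $\eta$ small in terms of the finitely many $C$ that occur, and we may assume that $Q$ is large.

\smallskip
\noindent\textbf{Step 1. Non--degeneracy.} For a polynomial $F(x,y)$ of degree at most two, let $\|F\|$ be the largest modulus of its coefficients, and put
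$$G(s)=F(s,f(s)),\qquad E(s)=\partial_yF(s,f(s)).$$
The functions $G$ are spanned by $1,s,s^2,f_0,sf_0,f_0^2$, where $f_0=f-f(0)$. Near $0$ each of these is $s^\beta$ times a convergent power series in $s^c$ with nonzero constant term, where $\beta=0,1,2,c,c+1,2c$ respectively. These exponents are distinct. So by Vandermonde's formula the Wronskian $\mathcal W(s)$ of the six functions is asymptotic to a nonzero multiple of $s^{4c-11}$ as $s\to0$. Being analytic on $(0,\infty)$, it has finitely many zeros in $(0,1]$, each of finite order.

Let $Z$ consist of these zeros and the points $0$ and $1$. Let $\Omega$ be the set of $s\in[0,1]$ at distance at least $1/K$ from $Z$. On $\Omega$ the functions $1/\mathcal W$, $1/f''$ and $f^{(j)}$, $j\le6$, are $\preceq1$. Using Cramer's rule for the first inequality, we obtain for $s\in\Omega$
\begin{align}\label{wron}
\|F\|\preceq\max_{0\le j\le5}|G^{(j)}(s)|,\qquad \max_{0\le j\le6}|G^{(j)}(s)|\preceq\|F\|.
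\end{align}
Since $F$ is quadratic, differentiation also gives the identity
\begin{align}\label{ident}
G'''=3E'f''+Ef'''=3(f'')^{2/3}\big(E\,(f'')^{1/3}\big)'.
\end{align}

\smallskip
\noindent\textbf{Step 2. The conic through five close points.} Call $(s_1,y_1)\in\cS$ crowded if $s_1$ is at distance at least $2/K$ from $Z$, and four further points $(s_i,y_i)$ of $\cS$ lie over $I_1=[s_1,s_1+K/Q]$. Note that then $I_1\subseteq\Omega$. By the spacing hypothesis, $O(Q/K)$ points lie within $2/K$ of $Z$. The distances from the abscissae to their fourth successors add up to at most $4$. Hence all but $O(Q/K)$ points of $\cS$ are crowded.

Fix a crowded point. No three of the five points are collinear. Otherwise a second divided difference of $f$ would be $O(Q^{2-c})$, contradicting $1/f''\preceq1$. The five points therefore impose independent conditions on conics. Let $q_1,\ldots,q_5$ be their denominators. Form the $6\times6$ determinant whose rows are the values of $(1,x,y,x^2,xy,y^2)$ at the five points and at a variable point, and let $F(x,y)$ be $(q_1\cdots q_5)^2$ times this determinant. Then $F$ is a nonzero polynomial with integer coefficients which vanishes at the five points.

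In the coordinates
$$X=Q(x-s_1),\qquad Y=Q^2\big(y-f(s_1)-f'(s_1)(x-s_1)\big),$$
the five points and the graph of $f$ over $I_1$ satisfy $X,Y\preceq1$. The monomials $1,X,Y,X^2,XY,Y^2$ arise from $1,x,y,x^2,xy,y^2$ by a triangular substitution of determinant $Q^{12}$. So $Q^2F$ is a polynomial in $X$ and $Y$ with coefficients $\preceq1$. It follows that
\begin{align}\label{Fsize}
1\le\|F\|\preceq Q^2,\qquad E\preceq1\ \mbox{ on } I_1.
\end{align}
Expanding $F(s,y)$ in powers of $y-f(s)$, we get
\begin{align}\label{FG}
Q^2\big(F(s,y)-G(s)\big)\preceq(1+|E(s)|)\,Q^{-\delta}\quad\mbox{for all } (s,y)\in\cS.
\end{align}

Consider the function $X\mapsto Q^2G(s_1+X/Q)$ on $[0,K]$. By \eqref{Fsize} and \eqref{FG} it is $\preceq Q^{-\delta}$ at five points which are at least $1$ apart. By \eqref{wron} and \eqref{Fsize} its fifth derivative is $\preceq Q^{-1}$. Hence its Taylor polynomial of degree four at $0$ is also $\preceq Q^{-\delta}$ at the five points, and by Lagrange interpolation so are its coefficients. Thus
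\begin{align}\label{Gder}
Q^2G^{(j)}(s_1)\preceq Q^{j-\delta}\quad\mbox{for } 0\le j\le5.
\end{align}

\smallskip
\noindent\textbf{Step 3. Enlarging the interval.} Since $\|F\|\ge1$, the case $j=0$ of \eqref{Gder} and \eqref{wron} give $\|F\|\preceq\max_{1\le j\le5}|G^{(j)}(s_1)|$. So we can define $\rho>0$ by
\begin{align}\label{rho}
\max_{1\le j\le5}Q^2|G^{(j)}(s_1)|\rho^j=\frac1{10}.
\end{align}
By \eqref{Gder} we must have $\rho\ge K/Q$. On the other hand $1\le\|F\|\preceq Q^{-2}\max\{\rho^{-1},\rho^{-5}\}$. This forces $\rho<1$, and then
$$\|F\|\preceq Q^{-2}\rho^{-5},\qquad \rho\preceq Q^{-2/5}.$$
In particular $J=[s_1-\rho,s_1+\rho]\subseteq\Omega$. We claim that all points of $\cS$ over $J$ lie on the conic $F=0$, and that there are $O(Q|J|/K)$ of them.

Let $\Pi(t)$ be the Taylor polynomial of degree five of $t\mapsto Q^2G(s_1+\rho t)$ at $0$. On $[-1,1]$ the sixth derivative of this function is $\preceq Q^2\rho^6\|F\|\preceq\rho\preceq Q^{-\delta}$. Together with \eqref{rho} and the case $j=0$ of \eqref{Gder}, this gives for $|t|\le1$
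$$Q^2G(s_1+\rho t)-\Pi(t)\preceq Q^{-\delta},\qquad |\Pi(t)|\le\tfrac15,\qquad G'''(s_1+\rho t)\preceq Q^{-2}\rho^{-3}.$$
Integrating \eqref{ident} from $s_1$ and using \eqref{Fsize}, we see that $E\preceq1+Q^{-2}\rho^{-2}\preceq1$ on $J$.

Now let $(s,y)\in\cS$ have denominator $q$, with $s=s_1+\rho t\in J$. By \eqref{FG},
$$Q^2F(s,y)-\Pi(t)\preceq Q^{-\delta}.$$
The integer $q^2F(s,y)$ thus has modulus at most $4/5+o(1)$, so it is zero. Hence $\Pi(t)\preceq Q^{-\delta}$, and in particular $|\Pi(t)|\le K^{-5}$.

Suppose that at least $5m+1$ points of $\cS$ lie over $J$, where $m\in\N$. Then $|\Pi|\le K^{-5}$ at six points of $[-1,1]$ which are at least $m/(Q\rho)$ apart. By Lagrange interpolation the coefficients of $\Pi$ are $O(K^{-5}(Q\rho/m)^5)$. By \eqref{rho} one of them has modulus at least $1/1200$. So $m\lesssim Q\rho/K$. Since $Q\rho/K\ge1$, the claim follows.

Finally, the intervals $J$ cover the abscissae of all crowded points. In a minimal subcover no real number belongs to three intervals, so the total length of such a subcover is at most $2$. Hence there are $O(Q/K)$ crowded points, and $|\cS|\lesssim Q/K=Q^{1-\eta}$.
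\end{proof}

\section{Proof of Lemma \ref{ratiolem}}\label{sectratio}

Let $n_1<n_2<n_3$ and $\fl{n_1^c}+\fl{n_3^c}=2\fl{n_2^c}$. Then $|n_1^c+n_3^c-2n_2^c|<2$. Dividing by the greatest common divisor of $n_1,n_2,n_3$, we obtain positive integers with
\begin{align}\label{prim}
a<b<q,\qquad\gcd(a,b,q)=1,\qquad|a^c+q^c-2b^c|<2.
\end{align}
We shall use the inequality $|y-z|\le2|y^c-z^c|$, valid for $y>0$ and $z\ge2^{-\g}$. Put $\vartheta=1-2/c>0$. Since the curvature of \eqref{curve} vanishes at $0$, we treat small $a$ separately.

\subsection{The case $a\le q^{\vartheta}$}
Here $(a/q)^c\le q^{-2}$, so \eqref{prim} gives $|b/q-2^{-\g}|\le3q^{-2}$. This inequality remains true when $b/q$ is reduced to lowest terms. Let $\cR_1$ be the set of all coprime pairs $b_0<q_0$ of positive integers with $|b_0/q_0-2^{-\g}|\le3q_0^{-2}$. Then $(n_2,n_3)$ is an integer multiple of a member of $\cR_1$. Distinct fractions with denominators below $2Q$ are at least $(2Q)^{-2}$ apart. So $\cR_1$ has $O(1)$ members with $Q\le q_0<2Q$.

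\subsection{The case $a>q^{\vartheta}$}
Let $\cR_2$ be the set of pairs $(b,q)$ for which \eqref{prim} has a solution with $a>q^{\vartheta}$. In the present case $(n_2,n_3)$ is an integer multiple of a member of $\cR_2$.

We count these solutions with $Q\le q<2Q$. With $f$ as in \eqref{curve} we have $|(b/q)^c-f(a/q)^c|<q^{-c}$, and therefore
$$(a/q,b/q)\in\cS(f,[0,1],Q,2Q^{-c}).$$
The abscissae are covered by $O(\log2Q)$ dyadic intervals $I=[S,2S]\subseteq(0,1]$ with $SQ\gtrsim Q^{\vartheta}$. On such an interval $f''\simeq\la$, where $\la=S^{c-2}\le1$, and
$$2Q^{-c}=2\la Q^{-2}(SQ)^{2-c}\lesssim\la Q^{-2-\delta},\qquad\delta=\vartheta(c-2)>0.$$
So Lemma \ref{linelem} applies to each $I$, with constants depending only on $c$. An interval of length $1/Q$ meets $O(1)$ of the intervals $I$. Hence, after the removal of $O(Q^{1-\delta/2}\log^22Q)$ points, only $O(1)$ points lie over any interval of length $1/Q$.

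The remaining points split into $O(1)$ sets, in each of which the abscissae are at least $1/Q$ apart. Lemma \ref{coniclem} applies to each of these sets. We conclude that $\cR_2$ has $O(Q^{1-\eta})$ members with $Q\le q<2Q$, for some $\eta\in(0,1)$ depending only on $c$.

Summing over powers of two $Q$, we see that $\cR=\cR_1\cup\cR_2$ satisfies \eqref{ratio}. This proves Lemma \ref{ratiolem}. \qed

\begin{thebibliography}{99}

\bibitem{BS} \textsc{T. F. Bloom, O. Sisask.} An improvement to the Kelley--Meka bounds on three--term arithmetic progressions. arXiv:2309.02353.

\bibitem{BP} \textsc{E. Bombieri, J. Pila.} The number of integral points on arcs and ovals. \textit{Duke Math. J.} 59 (1989), 337--357.

\bibitem{CFZ} \textsc{D. Conlon, J. Fox, Y. Zhao.} A relative Szemer\'edi theorem. \textit{Geom. Funct. Anal.} 25 (2015), 733--762.

\bibitem{CFZ2} \textsc{D. Conlon, J. Fox, Y. Zhao.} The Green--Tao theorem: an exposition. arXiv:1403.2957.

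\bibitem{DM} \textsc{S. G. Dani, G. A. Margulis.} Limit distributions of orbits of unipotent flows and values of quadratic forms. \textit{Adv. Soviet Math.} 16 (1993), 91--137.

\bibitem{D} \textsc{J.--M. Deshouillers.} Nombres premiers de la forme $[n^c]$. \textit{C. R. Acad. Sci. Paris S\'er. A} 282 (1976), 131--133.

\bibitem{DT} \textsc{M. Drmota, R. F. Tichy.} Sequences, Discrepancies and Applications. \textit{Lecture Notes in Math.} 1651, Springer, 1997.

\bibitem{Gl} \textsc{D. Glasscock.} Solutions to certain linear equations in Piatetski--Shapiro sequences. arXiv:1511.04274.

\bibitem{G} \textsc{B. Green.} Roth's theorem in the primes. \textit{Ann. of Math.} 161 (2005), 1609--1636.

\bibitem{GT} \textsc{B. Green, T. Tao.} The primes contain arbitrarily long arithmetic progressions. \textit{Ann. of Math.} 167 (2008), 481--547.

\bibitem{GGL} \textsc{L. Guo, V. Z. Guo, L. Lu.} The Piatetski--Shapiro prime number theorem. arXiv:2505.10391.

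\bibitem{HR} \textsc{H. Halberstam, H.--E. Richert.} Sieve Methods. Academic Press, 1974.

\bibitem{Ha} \textsc{G. Harman.} Metric Number Theory. Oxford University Press, 1998.

\bibitem{HB} \textsc{D. R. Heath--Brown.} Sums and differences of three $k$th powers. \textit{J. Number Theory} 129 (2009), 1579--1594.

\bibitem{Hu} \textsc{M. N. Huxley.} The rational points close to a curve. \textit{Ann. Scuola Norm. Sup. Pisa Cl. Sci.} 21 (1994), 357--375.

\bibitem{KM} \textsc{Z. Kelley, R. Meka.} Strong bounds for 3--progressions. arXiv:2302.05537.

\bibitem{L} \textsc{D. Leitmann.} The distribution of prime numbers in sequences of the form $[f(n)]$. \textit{Proc. London Math. Soc.} 35 (1977), 448--462.

\bibitem{LW} \textsc{D. Leitmann, D. Wolke.} Primzahlen der Gestalt $[f(n)]$. \textit{Math. Z.} 145 (1975), 81--92.

\bibitem{LP} \textsc{H. Li, H. Pan.} The Green--Tao theorem for Piatetski--Shapiro primes. arXiv:1901.09372.

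\bibitem{MS} \textsc{T. Matsusaka, K. Saito.} Linear Diophantine equations in Piatetski--Shapiro sequences. arXiv:2009.12899.

\bibitem{M} \textsc{M. Mirek.} Roth's theorem in the Piatetski--Shapiro primes. \textit{Rev. Mat. Iberoam.} 31 (2015), 617--656; arXiv:1305.0043.

\bibitem{O} \textsc{OpenAI.} Quasipolynomial bounds for arithmetic progressions. \textit{Preprint} (2026), github.com/openai/math.

\bibitem{PS} \textsc{I. Piatetski--Shapiro.} On the distribution of prime numbers in sequences of the form $[f(n)]$. \textit{Mat. Sbornik} 33 (1953), 559--566.

\bibitem{P} \textsc{J. Pintz.} Are there arbitrarily long arithmetic progressions in the sequence of twin primes? arXiv:1002.2899.

\bibitem{RW} \textsc{J. Rivat, J. Wu.} Prime numbers of the form $[n^c]$. \textit{Glasgow Math. J.} 43 (2001), 237--254.

\bibitem{Rot} \textsc{K. F. Roth.} On certain sets of integers. \textit{J. London Math. Soc.} 28 (1953), 104--109.

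\bibitem{S} \textsc{K. Saito.} Finiteness of solutions to linear Diophantine equations on Piatetski--Shapiro sequences. arXiv:2306.17813.

\bibitem{SY} \textsc{K. Saito, Y. Yoshida.} Arithmetic progressions in the graphs of slightly curved sequences. arXiv:1807.06971.

\bibitem{SS} \textsc{X. Shao, Y.--C. Sun.} Linear equations in Piatetski--Shapiro primes. arXiv:2605.18676.

\bibitem{SDP} \textsc{Y.--C. Sun, S.--S. Du, H. Pan.} Vinogradov's theorem with Piatetski--Shapiro primes. arXiv:1912.12572.

\bibitem{Sz} \textsc{E. Szemer\'edi.} On sets of integers containing no $k$ elements in arithmetic progression. \textit{Acta Arith.} 27 (1975), 199--245.

\bibitem{T} \textsc{E. C. Titchmarsh.} The Theory of the Riemann Zeta--Function. Second edition, Oxford University Press, 1986.

\end{thebibliography}
\end{document}
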